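# The flow equivalence classification of standard one-counter shifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krieger and Matsumoto introduced the standard one-counter shifts. They proved that those with reset are not flow equivalent to their inverses, and they separated a one-parameter family by K-theory. We classify all standard one-counter shifts up to flow equivalence by an explicit algebraic invariant. We determine its range, show that the classification is decidable, and determine exactly which of these shifts are flow equivalent to their inverses.

## 1. Introduction

### Previous results

The prototypes of the standard one-counter shifts of [KM] are the coded systems of
$$\mathcal C^{(\ell)}_{counter}=\{a^kb^kq_t: k\ge1,\ 1\le t\le \ell\},\qquad 
\mathcal C^{(\ell)}_{reset}=\{a^kb^mq_t: k\ge m\ge1,\ 1\le t\le \ell\}.$$
Using $C^*$-algebras, Krieger and Matsumoto proved two results on flow equivalence:

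* A standard one-counter shift with reset is not flow equivalent to its inverse [KM, Theorem 4.1, Corollary 4.3].
* The coded systems of the codes $\mathcal C^{(\ell)}_{reset}$ are pairwise not flow equivalent [KM, Corollary 5.12].

Krieger [K1] studied a second, disjoint class of one-counter shifts. Further general flow invariants appear in [M, CS].

Complete classifications are known for irreducible shifts of finite type (SFTs) [F], and for all SFTs by work of Huang and Boyle [B, BH]. The latter classification is decidable [BS]. Certain sofic shifts [BCE2] and certain Markov–Dyck and $\mathcal R$-graph shifts [CS, K2] have also been classified. I know of no earlier classification of standard one-counter shifts.

### Models

A *table* is a finite nonempty matrix $S=(S_{ij})_{i\in I,j\in J}$ of subsets of $\mathbb Z_{\ge0}$ with two properties:

* Each column consists either of finite sets, not all empty, or of cofinite sets.
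* No row is a translate of another row, and no column is a translate of another column.

A column of cofinite sets is a *reset* column. Put $\epsilon_j=1$ for reset columns and $\epsilon_j=0$ otherwise. Define integers $T_{ij}$ by
$$|S_{ij}\cap[0,K)|=T_{ij}+\epsilon_jK\qquad(K\text{ large}).$$
Let $J^*=J\sqcup\{*\}$, and define the *counter words*
$$L_{ij}=\{a^kb^m:m\ge1,\ k-m\in S_{ij}\},\qquad L_{i*}=\{a^k:k\ge1\}.$$

A *network* is a finite nonnegative integer matrix $M=\begin{pmatrix}A&B\\C&D\end{pmatrix}$ with rows indexed by $V\sqcup J^*$ and columns by $V\sqcup I$. We view it as a graph with *internal vertices* $V$ and *ports* $I\sqcup J^*$. An edge $p:v\to i$ is an *entrance* of type $i$. An edge $q:j\to v$ is an *exit* of type $j$. Exits of type $*$ are *side exits*.

Label every edge by itself, and add an edge $i\to j$ labelled $w$ for each $w\in L_{ij}$. Let $X[M,L]$ be the closure of the set of label sequences of bi-infinite paths. We use this notation for other families $L$ as well.

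We call $X(S,M)=X[M,L]$ a *model* if $D=0$ and the enlarged graph is strongly connected, disregarding $*$ when there is no side exit. There are three kinds of models.

* **Pure:** there is no reset column and no side exit. We then drop $*$, so $J^*=J$.
* **Idle:** some row $i_0$ of $S$ consists of empty sets. This row is unique, there is no reset column, and there are side exits.
* **Leaky:** all other models. These include all models with reset.

### The invariant

Let $N$ be an integer matrix indexed like a network, and let $N_V$ consist of its internal rows. Put
$$G=\mathbb Z^{V\sqcup I}/(\text{row span of }N_V).$$
Let $x_v,u_i\in G$ be the classes of the basis vectors, and let $y_j$ ($j\in J^*$) be the class of row $j$. Define an alternating form $\omega:G^I\to\mathbb Z$ by
$$\omega(\tau)=\det\begin{pmatrix}-N_V\\ \tilde\tau\end{pmatrix},$$
where row $i$ of $\tilde\tau$ represents $\tau_i$. Write $\mathcal I(N)=(G,u,y,\omega)$. Isomorphisms of invariants must preserve $\omega$ and each $u_i$ and $y_j$, but need not preserve the $x_v$.

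For a network put $M^\circ=\begin{pmatrix}A-\mathrm{Id}&B\\C&D\end{pmatrix}$. The *invariant of $M$* is $\mathcal I(M^\circ)$. Thus
$$G=\langle x,u\mid x=Ax+Bu\rangle,\qquad y=Cx+Du,\qquad \omega(u)=\det(\mathrm{Id}-A).$$
Without ports this is Franks' invariant. In the idle case we use the *reduced invariant*
$$\bigl(G/\mathbb Zy_*,\ (u_i-u_{i_0})_{i\ne i_0},\ (y_j)_{j\in J},\ \omega(-y_*,\cdot)\bigr),$$
where $-y_*$ occupies the slot $i_0$.

### New results

We write $\sim$ for flow equivalence.

**Theorem A.** *Every standard one-counter shift is flow equivalent to a model, computable from its code. Models of different kinds are not flow equivalent.*

*Two pure or two leaky models $X(S,M)$ and $X(S',M')$ are flow equivalent if and only if, after identifying $I$ with $I'$ and $J$ with $J'$ by some bijections, there are integers $f_i,g_j$, an isomorphism $\theta:G\to G'$ and an element $z\in G'$ such that*

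* **(a)** $S'_{ij}=S_{ij}+f_i-g_j$;
* **(b)** $\theta y_j=y'_j$ *for* $j\in J$, *and* $\theta y_*=y'_*+\sum_{j\in J}\epsilon_jg_jy'_j$;
* **(c)** $\theta u_i=u'_i-\sum_{j\in J}g_jT_{ij}y'_j-f_iy'_*+z$;
* **(d)** $\omega'\circ\theta=\omega$.

*In the pure case $y_*$, $y'_*$ and $z$ are taken to be $0$.*

*Two idle models are flow equivalent if and only if the conditions of the pure case hold for their reduced invariants, with the empty rows deleted from the tables.*

**Theorem B.** *Flow equivalence of models, and hence of standard one-counter shifts, is decidable.*

*For a given table and compatible kind, the invariants $(G,u,y,\omega)$ that occur are exactly the following. The group $G$ is finitely generated abelian of rank at least $|I|$, and $u,y$ are arbitrary. If the rank exceeds $|I|$, then $\omega=0$. Otherwise $\omega$ is $\pm|\operatorname{tors}G|$ times the determinant on $G/\operatorname{tors}G$.*

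For a pure model let $s_1=\max\bigcup S_{ij}$ and $W_{ij}=\sum_{s\in S_{ij}}(s_1-s)$. Define
$$S^\dagger_{ji}=s_1-S_{ij},\qquad A^\dagger=(A+BWC)^{\mathsf T},\qquad B^\dagger=C^{\mathsf T},\qquad C^\dagger=B^{\mathsf T}.$$

**Theorem C.** *A model is flow equivalent to its inverse if and only if it is pure and the pair $(S,M)$, $(S^\dagger,M^\dagger)$ satisfies the conditions of Theorem A.*

**Example.** Add $n\ge0$ new one-letter words to $\mathcal C^{(\ell)}_{counter}$. The coded system $X_{\ell,n}$ is a standard one-counter shift without reset. In §9 we show
$$X_{\ell,n}\sim X_{\ell',n'}\iff \ell=\ell'\text{ and }n\equiv n'\pmod\ell,$$
$$X_{\ell,n}\sim X_{\ell,n}^{-1}\iff\gcd(n-1,\ell)=1.$$
The K-groups used in [KM] are independent of $n$ and of the direction of time.

## 2. Reduction to models

A *flow code* from $X$ to $X'$ is a conjugacy between the first return maps on clopen sets $E\subset X$ and $E'\subset X'$ that meet every orbit. By the Parry–Sullivan theorem, two subshifts are flow equivalent if and only if a flow code exists ([PS], [BCE1, §4]).

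We often use the following observation. Suppose that $X$ consists of the shifts of the images of points of $Y$ under a substitution by nonempty words, and that each point of $X$ has exactly one parsing. Then $X\sim Y$, because the corresponding tower over $Y$ maps continuously and bijectively onto $X$.

The points of a model are as follows. There are three *special* orbits $a^\infty$, $b^\infty$, $a^\infty b^\infty$. Every other point labels a path, which may end with a tail $pa^\infty$. It may begin with a tail $b^\infty q$ ($q$ of type in $J$), $a^\infty r$ ($r$ a side exit), or $a^\infty b^mq$ ($q$ of reset type). All such sequences occur.

**Proposition 1.** *Every standard one-counter shift $X$ is flow equivalent to a model.*

*Proof.* We recall what we need from [KM, Lemma 3.2 and (3.1)–(3.10)], writing $a,b,c$ for $\alpha_-,\alpha_+,c_X$.

Let $V$ be the set of synchronizing symbols. For each admissible word $\sigma w\sigma'$ with $\sigma,\sigma'\in V$ and no symbol of $V$ in $w$, draw an edge $\sigma\to\sigma'$ labelled $\sigma w$. This graph is strongly connected, and $X$ is the closure of its label sequences. There are finite sets of words $\mathcal P\neq\emptyset$, $\mathcal Q\ne\emptyset$ and $\mathcal R$ such that, up to finitely many exceptions, the words $\sigma w\sigma'$ are
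$$pa^kr\quad(k\ge1),\qquad pa^kcb^mq\quad(k\ge1,\ m>m_q,\ k-m\in S(p,q)),$$
with $p\in\mathcal P$, $q\in\mathcal Q$, $r\in\mathcal R$. The displayed runs are maximal, and each $p$ and $q$ occurs in infinitely many of these words.

For $q\in\Omega^+_{reset}(X)$, all the sets $S(p,q)$ are half-lines $[s,\infty)$. For the other $q$ they are finite, being translates of $\Delta_+(q)-\Delta_-(p)$. As in [KM, Lemma 3.10], the $\Delta_\pm$ are finite sets of integers. We allow $\Delta_-(p)=\emptyset$.

Choose integers $e_p\ge0$, and then large integers $h_q$, so that the sets $S(p,q)-e_p+h_q$ lie in $\mathbb Z_{\ge0}$ and rows or columns that were translates become equal. Identifying equal rows and equal columns gives a table.

Take an entrance for each $p$, starting at its first symbol, and an exit for each $q$, ending at its last symbol. Likewise take a side exit for each word $r$ in
$$\mathcal R\cup\{cb^mq:q\in\Omega^+_{reset}(X),\ m_q<m\le h_q\}.$$
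Let a check denote deletion of the last symbol. Insert $c$ into each occurrence of $ab$, which is a tower construction, and substitute
$$p\mapsto pa^{e_p},\qquad q\mapsto b^{h_q}\check q,\qquad r\mapsto a^K\check r.$$
For large $K$, this maps the paths (entrance, counter word, exit) injectively onto all but finitely many edges of the graph of $X$. Take the remaining edges as internal edges, and substitute their labels for them.

Parsing is unique. The symbols of $V$ locate the internal edges and the entrances. The long maximal runs, finite or infinite, then determine $p$, $q$ and $r$. So $X$ is flow equivalent to this model. The construction is effective. ∎

## 3. Networks

This section proves a version of Franks' theorem with ports, using positive matrix moves as in [F, B]. The passage from integer moves to positive moves is essentially a case of Boyle's factorization theorem; we give a short direct proof. The matrix equivalence is an integral form of Rosenbrock's strict system equivalence [R].

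To *eliminate* an internal vertex $v$ without loops, delete it and replace each path $w\to v\to w'$ by an edge $w\to w'$. Let $\approx$ be the equivalence relation on networks with fixed ports generated by eliminations and renamings of internal vertices.

An *elementary operation* on an integer matrix adds $\pm$ an internal row to another row, or $\pm$ an internal column to another column. These operations preserve $\mathcal I$.

**Lemma 2.** *If $M\approx M'$, then their invariants are isomorphic and $X[M,L]\sim X[M',L]$ for every $L$. The following moves preserve the $\approx$-class:*

1. *subdividing an edge;*
2. *in-splitting or out-splitting an internal vertex;*
3. *adding the internal row $v$ of $M^\circ$ to a row $w\ne v$ with $M_{wv}>0$, or the symmetric column move.*

*Proof.* Eliminating $v$ removes the generator $x_v$ by means of its relation. The pivot is $1-A_{vv}=1$, so $\omega$ is unchanged. Substituting for each new edge its path of length two gives the flow equivalence.

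Move 1 is the inverse of an elimination.

For an in-splitting, redirect the edges in the $t$-th part to a new vertex $v_t$, and add one edge $v_t\to v$. Eliminating the $v_t$ gives $M$, while eliminating $v$ gives the split network. Out-splittings are symmetric.

For move 3, in-split off a copy of $v$ that receives a single edge from $w$, allowing the other part to be empty. Then eliminate that copy. ∎

Call a network *rich* if $A$ is irreducible with spectral radius greater than $1$, $B$ has no zero column, and $C$ has no zero row.

Given an integer matrix $N$, choose a positive integer column $\mathbf c$ and row $\mathbf r$ with $N+\mathbf c\mathbf r>0$. Define a rich network $P(N)$, with one extra internal vertex $o$, by
$$P(N)^\circ=\begin{pmatrix}N+\mathbf c\mathbf r&\mathbf c\\ \mathbf r&1\end{pmatrix}.$$
Pivoting at $o$ shows that its invariant is $(G,u,y,-\omega)$, where $(G,u,y,\omega)=\mathcal I(N)$. The elements $x_v$, $v\neq o$, are unchanged.

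**Lemma 3.** *(i) The $\approx$-class of $P(N)$ is independent of $\mathbf c,\mathbf r$ and is unchanged by elementary operations on $N$.*

*(ii) If $M$ is rich, then for every large $n$ there is an $N$ with $n$ internal indices and $M\approx P(N)$.*

*Proof.* (i) Increasing an entry of $\mathbf c$ by one adds row $o$ to another row, which is move 3. The same holds for $\mathbf r$ with columns. Any two choices have a common upper bound, which proves independence.

If the matrix $U$ adds an internal row of $N$ to another row, move 3 takes the data $(N,\mathbf c,\mathbf r)$ to $(UN,U\mathbf c,\mathbf r)$. This holds for every integer matrix $N$, so it also covers subtraction. Columns are symmetric.

(ii) Elimination preserves richness. So we may assume that every internal vertex has a loop, that is, $M^\circ\ge0$. If $|V|=1$, out-split with a loop in each part. Thus we may also assume $|V|\ge2$.

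Move 3 now never decreases an entry. Applying it along paths from a row index $w$, we can add every internal row other than $w$ to row $w$. By richness this makes all entries of $M^\circ$ positive. Further additions make them all at least $3$.

Now out-split an internal vertex $v$ into $v$ and $o$. Assign to $o$ two of the loops at $v$ and one edge $v\to w$ for each column index $w\ne v$. The new $M^\circ$ is positive and has $(o,o)$ entry $1$, so the network has the form $P(N)$. Repeating the additions and the splitting gives every larger size. ∎

**Lemma 4.** *Let $N,N'$ have isomorphic invariants and $n\ge1$ internal indices each. If $G$ has $d$ generators and $n\ge2d$, then $N$ and $N'$ are related by elementary operations.*

*Proof.* Identify the invariants, and fix generators $\tau_1,\dots,\tau_d$ of $G/\langle u_i\rangle$. By the Smith normal form, $SL_n(\mathbb Z)$ carries any generating $n$-tuple of this quotient to one whose first $n-d$ entries vanish. Use the last $d$ entries to make the first $d$ equal to the $\tau$'s, and then clear the last $d$. Hence $SL_n(\mathbb Z)$ is transitive on generating $n$-tuples.

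So $x=U_0x'+Yu$ with $U_0\in SL_n(\mathbb Z)$ and $Y$ integral. Replace $N$ by $N\begin{pmatrix}U_0&Y\\0&\mathrm{Id}\end{pmatrix}$, which amounts to elementary column operations. The two maps $\mathbb Z^{V\sqcup I}\to G$ now coincide.

The rows of $N_V$ and of $N'_V$ therefore span the same lattice. Each matrix can be brought by $GL_n(\mathbb Z)$ to a fixed basis followed by zero rows. Thus $N'_V=UN_V$ with $U\in GL_n(\mathbb Z)$.

If zero rows occur, we can choose $\det U=1$. Otherwise $\omega\ne0$, and $\omega'=\omega$ forces $\det U=1$. So $U$ is a product of elementary matrices. Finally, corresponding port rows differ by integer combinations of internal rows. ∎

Lemmas 2–4 give at once:

**Proposition 5.** *Rich networks satisfy $M\approx M'$ if and only if their invariants are isomorphic.*

Let $Z(M)$ be the edge shift of the graph of $M$ with one loop added at each port. Each port gives a fixed point of $Z(M)$.

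**Lemma 6.** *Suppose that the graphs of $Z(M)$ and $Z(M')$ have no sources or sinks. If a flow code from $Z(M)$ to $Z(M')$ respects the fixed point of every port, then $M\approx M'$.*

*Proof.* The return map of an SFT to a clopen cross section is an SFT. Present the common return map by an essential graph on which both return times are functions of the edge. Then $Z(M)$ and $Z(M')$ are conjugate to the edge shifts of two subdivisions of this graph. The loops of the port fixed points are not subdivided.

By Williams' decomposition theorem [LM, Theorem 7.1.2], both conjugacies are compositions of splittings and amalgamations. We may perform these one vertex at a time.

No other point is backward asymptotic to the fixed point of $i\in I$. So in every graph of the chain, its loop is the only edge leaving its vertex. Dually, the loop of $j\in J^*$ is the only edge entering its vertex. Every graph of the chain is therefore a network with port loops.

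Subdivisions and splittings of internal vertices are covered by Lemma 2. An in-splitting at $i$, or an out-splitting at $j$, creates loopless internal vertices whose elimination undoes it. The other splittings at ports are trivial. ∎

We record one more computation. Let $\Theta$ be an integer $I\times V$ matrix. Then
$$(A,C)\mapsto(A+B\Theta,\ C+D\Theta)\quad\text{changes the invariant to}\quad(G,\ u-\Theta x,\ y,\ \omega).\tag{1}$$
Indeed $Ax+Bu=(A+B\Theta)x+B(u-\Theta x)$, similarly for $y$, and this change of generators has determinant $1$.

## 4. Cuts

Let $X=X(S,M)$. Choose $s_0\ge 0$ such that each $S_{ij}$ either contains or misses $[s_0,\infty)$. A *cut* $(K,h)$ consists of integers $h_j\ge2$ and $K_i\ge s_0+\max_jh_j$.

Call $a^kb^m\in L_{ij}$ *short* if $k\le K_i$ and $m\le h_j$. Call $a^k\in L_{i*}$ short if $k\le K_i$. The *cut network* $\hat M$ is $M$ with the following labelled edges added:

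* an internal edge labelled $pwq$ for each path (entrance, short word, exit);
* a side exit labelled $b^mq$ for each exit $q$ of reset type $j$ and each $1\le m\le h_j$.

It is rich, by strong connectivity and $h_j\ge2$. Put
$$\hat L_{ij}=\{a^kb^m\in L_{ij}:m>h_j\},\qquad \hat L_{i*}=\{a^k:k>K_i\}.$$
Substituting labels for edges gives
$$X\sim X[\hat M,\hat L],\tag{2}$$
because comparing run lengths with $K$ and $h$ determines the parsing.

There are $K_i$ short words in $L_{i*}$. The number in $L_{ij}$ is
$$\sum_{m=1}^{h_j}\bigl(T_{ij}+\epsilon_j(K_i-m+1)\bigr)=h_jT_{ij}+\epsilon_jh_jK_i-\epsilon_j\binom{h_j}2.$$
By (1), the invariant of $\hat M$ is $(G,\hat u,\hat y,\omega)$, where $\hat y_j=y_j$ for $j\in J$ and
$$\hat y_*=y_*+\sum_{j\in J}\epsilon_jh_jy_j,\qquad 
\hat u_i\equiv u_i-\sum_{j\in J}h_jT_{ij}y_j-K_i\hat y_*.\tag{3}$$
Here $\equiv$ means equality up to a term independent of $i$. In the pure case it means equality.

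**Lemma 7.** *Let two pure or two leaky models satisfy (a). Take cuts with $h'=h+g$ and with $K'_i-K_i-f_i$ independent of $i$. Then $\theta$ satisfies (b) and (c), for some permitted $z$, if and only if $\theta\hat y=\hat y'$ and $\theta\hat u_i\equiv\hat u'_i$.*

*Proof.* By (3), condition (b) is equivalent to $\theta\hat y=\hat y'$. Assume this. Condition (a) gives $T'_{ij}=T_{ij}-\epsilon_j(f_i-g_j)$. Hence
$$\hat u'_i\equiv u'_i-\sum_jh'_jT_{ij}y'_j+f_i(\hat y'_*-y'_*)-(K_i+f_i)\hat y'_*.$$
It follows that
$$\hat u'_i-\theta\hat u_i\equiv u'_i-\sum_jg_jT_{ij}y'_j-f_iy'_*-\theta u_i.\qquad∎$$

## 5. Sufficiency for pure and leaky models

Assume (a)–(d), and take large cuts with $h'=h+g$ and $K'=K+f$. For large $t$,
$$a^{t+f_i}\hat L_{ij}b^{t+g_j}=a^t\hat L'_{ij}b^t,\qquad a^{t+f_i}\hat L_{i*}=a^t\hat L'_{i*}.$$
Attaching these powers to the entrances and exits by substitutions shows that $X[\hat M',\hat L']\sim X[\hat M',\hat L]$. By (2), it remains to prove
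$$X[\hat M,\hat L]\sim X[\hat M',\hat L].\tag{4}$$

In the pure case, Lemma 7 and Proposition 5 give $\hat M\approx\hat M'$, and (4) follows from Lemma 2.

In the leaky case, Lemma 7 says that the invariant of $\hat M'$ is isomorphic to $(G,(\hat u_i-z_0)_i,\hat y,\omega)$ for some $z_0\in G$.

Write $\hat M\approx P(N)$. Enlarge $N$ by an internal index $v$, with $N_{vv}=-1$, zeros elsewhere in column $v$, and a representative of $z_0$ in the rest of row $v$. This preserves $\mathcal I(N)$ and gives $x_v=z_0$. By Proposition 5 we still have $\hat M\approx P(N)$.

Since $P(N)$ is positive, it has a side exit $r:*\to v$. For each edge $p$ ending at a port $i\in I$, add a new edge from the source of $p$ to $v$. Call the resulting rich network $M_1$. The substitution
$$(\text{new edge for }p)\mapsto pa^{K_i+1}r,\qquad r\mapsto ar\tag{5}$$
shows that $X[M_1,\hat L]\sim X[P(N),\hat L]$.

By (1), the invariant of $M_1$ is $(G,(\hat u_i-x_v)_i,\hat y,\omega)$. Hence $M_1\approx\hat M'$, which proves (4). ∎

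## 6. Necessity

Let $\Phi:E\to E'$ be a flow code between models $X$ and $X'$. Steps 1–3 apply to all three kinds.

**Step 1: the special orbits are preserved.** Every edge symbol is synchronizing. No word $a^kb^m$ with $k,m\ge1$ is synchronizing. Indeed, it extends on the left to some $pa^{k'}b^m$ and on the right to every $a^kb^{m'}$ with $m'\ge m$, whereas $pa^{k'}b^{m'}$ is inadmissible for $m'>k'$. Subwords of non-synchronizing words are non-synchronizing. So the special orbits are exactly those with no synchronizing word.

This property is preserved by conjugacies [KM, Lemma 2.1] and, directly from the definition, by symbol expansions and their inverses. Hence $\Phi$ preserves it. The orbit $a^\infty b^\infty$ is the only nonperiodic special orbit, and the other two are its backward and forward limits. So $\Phi$ preserves each of them.

**Step 2: long runs.** We use three kinds of one-sided sequences of $X$:

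* a *past* $\xi$ is left-infinite and ends with an entrance;
* a *future* $\eta$ is right-infinite and begins with an exit of type in $J$;
* a *side future* $\zeta$ is right-infinite, does not begin with $a$, and satisfies $a^\infty\zeta\in X$.

Pasts and futures have the type of that entrance or exit. Each of the three sets is compact.

The orbits $\xi a^\infty$ are exactly the non-fixed orbits forward asymptotic to $a^\infty$. The orbits $b^\infty\eta$ and $a^\infty\zeta$ have similar descriptions. So $\Phi$ induces bijections $\xi\mapsto\xi'$, $\eta\mapsto\eta'$ and $\zeta\mapsto\zeta'$. A model is pure exactly when its only side future is $bbb\cdots$, so purity is preserved.

The visits to $E$ divide each point into return words. Choose $R$ such that $x_{[-R,R]}$ determines whether $x\in E$ and, if so, the return words of $x$ and $\Phi x$ at the origin. Require the same for $\Phi^{-1}$. Then $\Phi$ rewrites points word by word. By Step 1, the central letter of $a^{2R+1}$ or $b^{2R+1}$ is a return word and is rewritten as itself.

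In $\xi a^\infty$, for $n>R$, the $n$-th letter of the final run is therefore rewritten as the $(n+\text{const})$-th letter of the final run of $\xi'a^\infty$. This offset is a locally constant function of $\xi$, and $\Phi^{-1}$ has the opposite offset. There are similar offsets for $b^\infty\eta$, for $a^\infty\zeta$, and for both runs of $a^\infty b^\infty$.

In a finite run longer than $2R$, choose a letter with $R$ letters of the run on each side. The rewriting on either side of that letter is the same as if the run continued forever on the other side. So the length of the run changes by the sum of the offsets at its two ends.

Absorb the two constant offsets of $a^\infty b^\infty$ into the others. We obtain locally constant integer functions $f,g,\gamma$ such that, for $k,m>2R$,
$$\xi a^kb^m\eta\mapsto\xi'a^{k+f(\xi)}b^{m+g(\eta)}\eta',\qquad 
\xi a^k\zeta\mapsto\xi'a^{k+f(\xi)+\gamma(\zeta)}\zeta',\tag{6}$$
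whenever the left sides lie in $X$. The first formula also holds with $a^\infty$ in place of the past and the run of $a$'s. The inverse formulas hold for $\Phi^{-1}$. Enlarge $R$ so that $f$ and $\gamma$ depend on only $R$ symbols.

**Step 3: the tables.** Let $\xi,\eta,\xi',\eta'$ have types $i,j,i',j'$. For $m\ge1$, the sequence $\xi a^kb^m\eta$ lies in $X$ exactly when $k-m\in S_{ij}$. So (6) and its inverse give
$$S'_{i'j'}=S_{ij}+f(\xi)-g(\eta)\qquad\text{for all }\xi,\eta.$$
If two pasts have the same type, the rows of $S'$ belonging to their images are thus translates, and hence are the same row. If this row is not empty, the two values of $f$ agree as well.

The same reasoning applies to futures and to $\Phi^{-1}$. So $\Phi$ induces bijections of types, which we use as identifications. Empty rows correspond, so $X$ and $X'$ are of the same kind.

Suppose from now on that they are not idle. Then $f(\xi)=f_i$ and $g(\eta)=g_j$ depend only on types, and (a) holds.

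**Step 4: matching two subshifts.** Fix an integer $c_0\ge\max\gamma$. Take cuts with all parameters greater than $2R$ and with
$$h'=h+g,\qquad K'_i=K_i+f_i+c_0.$$
Call an orbit of $X$ *bad* if one of the following holds:

* it is $a^\infty b^\infty$;
* it contains $ab^mq$ with $q$ of type $j$ and $m>h_j$;
* it has the form $\xi a^k\zeta$ with $\xi$ of type $i$ and $k+f(\xi)+\gamma(\zeta)>K'_i$.

Define bad orbits of $X'$ in the same way, using the inequalities $m>h'_j$ and $k>K'_i$. All the runs involved are longer than $2R$. So by (6), $\Phi$ matches bad orbits with bad orbits. It therefore matches their complements $Y\subset X$ and $Y'\subset X'$.

Label the loops at the ports $i\in I$ and $*$ by $a$, and the loops at the ports $j\in J$ by $b$. By the description of points in §2, $Y'$ is the set of label sequences of $Z(\hat M')$. Every point of $Y'$ other than $a^\infty$ and $b^\infty$ has a unique parsing.

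We construct a network $M_3$ that presents $Y$ in the same way. In the pure case take $M_3=\hat M$.

In the leaky case, first out-split all internal vertices of $\hat M$ completely, $R$ times, keeping labels. This gives $M_2\approx\hat M$. A side exit $r$ of $M_2$ determines the next $R$ edges of $\hat M$, or all edges up to and including the next entrance. In the parsing (2), an entrance is followed by at least $R$ letters $a$. So $r$ determines the first $R$ symbols of the side future that it begins, and hence a value $\gamma(r)$.

Form $M_3$ from $M_2$ by adding an internal edge labelled $pa^kr$ for each entrance $p$ of type $i$, each side exit $r$, and each $k$ with
$$K_i<k\le K_i+c_0-\gamma(r).$$
These are exactly the words of $\hat L$ that can occur between an entrance and an exit in a point of $Y$. So $Z(M_3)$ presents $Y$, with unique parsing away from $a^\infty$ and $b^\infty$.

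By (1), the invariant of $M_3$ is
$$(G,(\hat u_i-z_0)_i,\hat y,\omega),\qquad z_0=\sum_r(c_0-\gamma(r))\,x_{t(r)},\tag{7}$$
where $t(r)$ is the terminal vertex of $r$. In the pure case $z_0=0$.

**Step 5: lifting the flow code.** Subdivide the edges of $M_3$ and $\hat M'$ according to the lengths of their labels. Let $Z,Z'$ be the resulting edge shifts with port loops, and let $\pi:Z\to Y$ and $\pi':Z'\to Y'$ be the label maps. Away from the port fixed points these maps are bijections onto $Y\setminus\{a^\infty,b^\infty\}$ and $Y'\setminus\{a^\infty,b^\infty\}$. By compactness they are homeomorphisms there.

Lift $\Phi$ to a bijection $\pi^{-1}E\to\pi'^{-1}E'$, sending each port fixed point to that of the corresponding port. The lift intertwines the return maps and is continuous away from the port fixed points.

A point close to the fixed point of $i$, and distinct from it, has its origin far out in the final run of some $\xi a^\infty$ of type $i$. By Steps 2 and 3, offsets are bounded and types are preserved. So its image has the same property. The same argument applies to the ports $j$ and $*$, using $b^\infty\eta$ and $a^\infty\zeta$. Thus the lift is continuous, and it is a flow code.

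Lemma 6 gives $M_3\approx\hat M'$. By Lemma 2, (7) and Lemma 7, conditions (b)–(d) hold. ∎

## 7. Idle models

Given $N$, replace column $i_0$ by the sum of all port columns and rename it $*$. Regard $*$ as an internal index, and call the resulting matrix $\bar N$. The corresponding change of generators is $x_*=u_{i_0}$, $\bar u_i=u_i-u_{i_0}$. So $\mathcal I(\bar N)$ is the reduced invariant of $N$.

Modulo $y_*$, formula (3) becomes
$$\hat u_i-\hat u_{i_0}=\bar u_i-\sum_jh_jT_{ij}y_j.$$
Therefore, given (a) and $h'=h+g$, the remaining conditions of Theorem A say exactly that $\hat M$ and $\hat M'$ have isomorphic reduced invariants.

*Necessity.* The only change in §6 is that $f$ need not be constant on pasts of type $i_0$. Let $f_{i_0}$ be its maximum there. In forming $M_2$, also in-split completely $R$ times, so that $f$ becomes a function of the entrance $p$. In forming $M_3$, use the range $K_i<k\le K'_i-f(p)-\gamma(r)$.

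Passing from $M_2$ to $M_3$ then adds multiples of the sum of the port columns to internal columns, and multiples of row $*$ to internal rows. These are elementary operations on the barred matrix, so the reduced invariant is unchanged. Step 5 again gives $M_3\approx\hat M'$.

*Sufficiency.* Put $f_{i_0}=0$. As in §5, it suffices to prove (4). Write $\hat M\approx P(N)$ and $\hat M'\approx P(N')$ with $N,N'$ of the same large size. By Lemma 4, $\bar N$ and $\bar N'$ are related by elementary operations. We check that each preserves the flow class of $X[P(N),\hat L]$. Below, $v$ is an internal index of $N$.

* Adding row or column $v$ of $\bar N$ to another is a product of elementary operations on $N$. Lemma 3 applies.
* Adding column $*$ to column $v$ is realized by (5). It takes $P(N)$ to $P$ of the new matrix, with the same operation applied to $\mathbf r$.
* To add row $*$ to row $v$, choose an entrance $p:v\to i_0$ of $P(N)$. For each edge $r$ leaving $*$, add an edge from $v$ to $t(r)$. Substitute $pa^{K_{i_0}+1}r$ for this edge and $pa$ for $p$. This gives a flow equivalence, and the new network is $P$ of the new matrix, with the same operation applied to $\mathbf c$.
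* Adding row or column $*$ to a port row or column is a commutator of the preceding operations.

These statements hold for all $N$, so they cover the inverse operations too. This completes the proof of Theorem A. ∎

## 8. Proof of Theorem B

*Range.* The Smith normal form of $N_V$ shows that the stated restrictions are necessary.

Conversely, given such data, choose a surjection $\mathbb Z^{V\sqcup I}\to G$ with $V\ne\emptyset$ that sends the port generators to the $u_i$. Its kernel has rank at most $|V|$. Take $|V|$ generators of the kernel as internal rows of $N$, and lifts of the $y_j$ as port rows. After negating an internal row if necessary, $\mathcal I(N)=(G,u,y,-\omega)$. Subdividing the $D$-edges of $P(N)$ gives the required model.

*Decidability.* Idle models are treated as pure ones, using reduced invariants. Fix one of the finitely many identifications of ports.

Let $\Pi\subset G$ be generated by the $y$'s together with the $u_i$ in the pure case, or with the differences $u_i-u_{i'}$ in the leaky case. Let $G_0$ consist of the elements having a positive multiple in $\Pi$, so that $G=G_0\oplus\mathbb Z^e$.

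In the leaky case, eliminate $z$ from (c) by taking differences. Conditions (b) and (c) then involve only $\theta_0=\theta|G_0$, and they force $\theta\Pi=\Pi'$. So we need $e=e'$ and an isomorphism $\theta_0:G_0\to G_0'$ satisfying them.

By the description of the range, $\omega'\circ\theta=\pm\omega$ for every isomorphism $\theta$. If $e>0$, the sign can be corrected on $\mathbb Z^e$. So (d) needs testing only when $e=0$.

Prescribe the restriction of $\theta_0$ to the torsion subgroup, as one of finitely many isomorphisms. Condition (a) is either visibly impossible or prescribes certain differences $f_i-g_j$. The requirements on $(f,g,\theta_0)$, with $\theta_0\in\operatorname{Hom}(G_0,G'_0)$, now form a system of linear equations and congruences over $\mathbb Z$. We can decide whether it has a solution, and find one.

Any two solutions $\theta_1,\theta_2$ induce the same maps on the successive quotients of
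$$0\subset\operatorname{span}_{\mathbb Q}(y_j:j\in J)\subset\operatorname{span}_{\mathbb Q}(y_j:j\in J^*)\subset G_0\otimes\mathbb Q.$$
If $\theta_1$ is an isomorphism, then $\theta_1^{-1}\theta_2$ is therefore unipotent modulo torsion and the identity on torsion. So it is an automorphism of determinant $1$. It thus suffices to test one solution for bijectivity and, when $e=0$, for (d). ∎

## 9. Time reversal and examples

**Proof of Theorem C.** In a model, the only non-fixed orbit forward asymptotic to $b^\infty$ is $a^\infty b^\infty$. In a non-pure model, some non-special orbit is backward asymptotic to $a^\infty$. By the argument of Step 1, a flow equivalence with the inverse would exchange these two fixed points and the two directions. So it can exist only for pure models.

Let the model be pure. Reverse time and interchange the letters $a,b$. The paths through counter words become $qa^mb^{m+s}p$ with $m\ge1$ and $s\in S_{ij}$. Those with $m>s_1-s$ are the images of the corresponding paths for $S^\dagger$ under $p\mapsto b^{s_1}p$. For each pair $(p,q)$ there remain $W_{ij}$ words, which we make internal edges. Hence $X(S,M)^{-1}\sim X(S^\dagger,M^\dagger)$, and Theorem A applies. ∎

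For the counter words $a^kb^k$, the answer has a simple form.

**Corollary 8.** *Consider pure models with the $1\times1$ table $(\{0\})$ and with $N=M^\circ$ nonsingular. Let $\mathbf e$ be the basis row vector of the port. Define the finite group $H=G/\mathbb Zy$, the element $\bar u=[\mathbf e]\in H$, and the character $\chi\in\hat H=\operatorname{Hom}(H,\mathbb Q/\mathbb Z)$ given by $\chi[\tau]=\tau N^{-1}\mathbf e^{\mathsf T}$.*

1. *The quadruple $(H,\bar u,\chi,\operatorname{sign}\omega(y))$ is a complete flow invariant, and all values occur.*
2. *The shift is flow equivalent to its inverse if and only if $(H,\bar u,\chi)\cong(\hat H,\chi,\bar u)$.*
3. *For both the past and the future $\lambda$-graph system, $K_0\cong H\oplus\mathbb Z^2$ and $K_1\cong\mathbb Z$.*

*Proof.* (1) The map $\tau\mapsto([\tau],\tau N^{-1}\mathbf e^{\mathsf T})$ identifies $G$ with
$$\{(\eta,t)\in H\times\mathbb Q:\chi(\eta)=t\bmod\mathbb Z\}$$
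and $y$ with $(0,1)$. So isomorphisms of the pairs $(G,y)$ correspond to isomorphisms of the pairs $(H,\chi)$. Condition (c) says that $\bar u$ is preserved, and $\omega$ is determined by $\omega(y)=\pm|H|$. Apply Theorems A and B.

(2) Here $N^\dagger=N^{\mathsf T}$. The pairing $(\tau,\tau')\mapsto\tau N^{-1}\tau'^{\mathsf T}$ identifies $H^\dagger$ with $\hat H$. It takes $\bar u^\dagger$ to $\chi$, and $\chi^\dagger$ to evaluation at $\bar u$. The number $\omega(y)=(-1)^{|V|}\det N$ is unchanged.

(3) We use the formulas recalled in [KM, (5.1), (5.2)]. Let $\mathcal F$ be the group of integer functions of right-infinite sequences that depend only on their sets of predecessors of some bounded length. Put $(\lambda F)(x)=\sum_\sigma F(\sigma x)$, summing over the symbols that can precede $x$. For the past system, $K_0$ and $K_1$ are the cokernel and kernel of $1-\lambda$ on $\mathcal F$.

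A basis of $\mathcal F$ consists of the indicators of the following sets of sequences:

* $v\in V$: those beginning with an edge leaving $v$;
* $\beta_m$ ($m\ge0$): those beginning with $b^m$ and then an exit;
* $\alpha_d$ ($d\ge0$): those beginning with some $a^kb^{k+d}$, $k\ge1$, and then an exit;
* $\delta$: the single sequence $aaa\cdots$;
* $\alpha$: all other sequences beginning with $a$, that is, all except $\delta$;
* $\beta$: all sequences beginning with $b$ or an exit.

The map $1-\lambda$ acts by
$$v\mapsto v-\sum_wA_{vw}w-B_v(\alpha_0+\delta),\qquad \beta\mapsto-\sum_vC_vv,\qquad\delta\mapsto0,$$
$$\beta_0\mapsto\beta_0-\sum_vC_vv,\quad\ \beta_{m+1}\mapsto\beta_{m+1}-\beta_m,\quad\ \alpha_d\mapsto\alpha_d-\alpha_{d+1}-\beta_{d+1},\quad\ \alpha\mapsto\alpha_0+\beta_0-\beta.$$
The images in the second line, together with the $v$, $\alpha_0+\delta$, $\delta$ and $\alpha$, form a basis of $\mathcal F$. In this basis the first line is $-N$ extended by zeros. So the cokernel is $H\oplus\mathbb Z^2$ and the kernel is $\mathbb Z\delta$. For the future system, apply this to the inverse and use $\hat H\cong H$. ∎

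**The example of §1.** Insert a new symbol $p$ before each run of $a$'s in $X_{\ell,n}$. This gives the model with one internal vertex and $(A,B,C)=(n,1,\ell)$. Its invariant is
$$G=\mathbb Zx,\qquad u=(1-n)x,\qquad y=\ell x,\qquad\omega(x)=1.$$
Condition (d) forces $\theta x=x'$. Then (b) says $\ell=\ell'$, and (c) says $n\equiv n'\pmod\ell$.

Moreover $H=\mathbb Z/\ell$, $\bar u=1-n$, and $\chi$ generates $\hat H$. An isomorphism as in Corollary 8(2) forces $\bar u$ to generate $H$. Conversely, if $\bar u$ generates $H$, then $\bar u\mapsto\chi$ defines such an isomorphism. This proves the criterion $\gcd(n-1,\ell)=1$.

For instance, the coded system of $\{e\}\cup\{a^kb^kq_1,\ a^kb^kq_2:k\ge1\}$ has no reset and has the same K-groups as its inverse, but it is not flow equivalent to its inverse.

Adding $n$ one-letter words to $\mathcal C^{(\ell)}_{reset}$ instead gives a leaky model with the same $G,u,y,\omega$ and with $y_*=0$. Condition (c) is then vacuous, so $\ell$ alone is a complete invariant. The case $n=0$ is [KM, Corollary 5.12].
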